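\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exactly lossless $X$-shaped beam splitters for guided matter waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth static potentials in which two guides crossing at a large angle form an ideal two-channel beam splitter. The two-dimensional Schr\"odinger equation is solved without paraxial, adiabatic or semiclassical approximation. For monomode guides, a ridge and a trench along the bisectors of the crossing suppress all radiation loss, and the scattering matrix is obtained in closed form. At crossing angles of $60^\circ$, $48.2^\circ$, $41.4^\circ,\dots$, back reflection also vanishes, at every velocity. At $45^\circ$, the balanced splitter has an efficiency of $99.98\,\%$. For guides with any number of modes, we give a second junction that works at any angle and at one chosen energy above the top of the guides. It divides each mode in a prescribed ratio, with no reflection, no loss and no mode mixing.
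\end{abstract}

\maketitle

Guided atom interferometers promise long interrogation times in a small volume \cite{CSP09}. They need a beam splitter that separates two paths by a large angle, sends no atom backward or out of the guides, and leaves the transverse state untouched.

Junctions of guides were first operated with thermal clouds \cite{CHF00,HKP00,DMV02}, and a correcting potential at the crossing was studied numerically in \cite{KPL04}. Gattobigio \emph{et al.} \cite{GCR12} sent an atom laser through two dipole beams crossing at $45^\circ$. They found that the splitting is chaotic and feeds all four arms. To recover two channels, they proposed to superpose states with and without a transverse kick. In their simulation, the kicked component reaches the intended guide with a probability of $96.2\,\%$, and the outputs oscillate transversally. Since then, a painted Y junction has split a moving condensate coherently, with residual excitations \cite{RyB15}, and an optical lattice has been placed at the crossing of two guides \cite{GMB17}. Inverse engineering has been applied to bends \cite{CBS14,IDG20} and to compact junctions for light \cite{DPL16}.

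The closest exact results are of two kinds. Colliding solitons define lossless $X$ junctions with an adjustable splitting ratio \cite{AkA93,MiA96,SuA03}. They are exact at one wavelength and for the paraxial equation, which discards backward waves from the outset. McGuire's three-body solution \cite{McG64} can be read as a junction that is lossless at all energies, but it has three guides of zero width and three outputs.

In this Letter, we give two smooth $X$ junctions that are ideal two-channel splitters for the full Schr\"odinger equation. To our knowledge, no such junction was known. The first is monomode and is exact at all velocities at once. The second is multimode and is exact at a chosen energy. Neither needs a kick. Our tools come from integrable systems and are credited where they are used. All numbers given for these junctions are evaluations of closed formulas.

We consider noninteracting atoms in a horizontal plane $\mathbf r=(X,Y)$. A vertical confinement independent of $\mathbf r$ separates out, so the results hold for any vertical state. We set $\hbar=2m=1$ and $H=-\nabla^2+V$. Two guides $L_\pm$ make angles $\pm\alpha$ with the $X$ axis, with $0<\alpha<\pi/2$, and cross at the angle $\theta=2\alpha$. Their longitudinal and transverse coordinates are
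\begin{equation}
s_\pm=X\cos\alpha\pm Y\sin\alpha,\quad u_\pm=Y\cos\alpha\mp X\sin\alpha .
\end{equation}
Each quadrant contains one arm. We call the arms with $X<0$ inputs and those with $X>0$ outputs.

We begin with monomode guides of profile $-2\sech^2u$, whose width is the unit of length. The guided wave $e^{iKs}\sech u$ has energy $E=K^2-1$. We put $x=X\sin\alpha$, $y=Y\cos\alpha$, $k=\cot^2\alpha$, and take
\begin{align}
V={}&-2\sech^2u_+-2\sech^2u_-\nonumber\\
&-\frac{k-1}{4}\sech^2x+\frac{k-1}{4k}\sech^2y. \label{V}
\end{align}
For $\theta<90^\circ$, the second line is a trench along the $Y$ axis and a low ridge along the $X$ axis. The potential does not depend on $K$. Define
\begin{align}
R_x&=\frac{\cos^2(\pi k/2)}{\cos^2(\pi k/2)+\sinh^2(\pi K\sqrt k)},\label{Rx}\\
R_y&=\frac{\cos^2(\pi/2k)}{\cos^2(\pi/2k)+\sinh^2(\pi K/\sqrt k)}.\label{Ry}
\end{align}
Our first result is the following.

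\emph{For every angle and every $K>0$, an atom that enters the potential (\ref{V}) in the guided mode of $L_+$ leaves in the guided mode of one of the four arms. The probabilities are}
\begin{equation}
\begin{array}{c|cc}
 & L_+ & L_-\\ \hline
\text{output arm} & (1-R_x)(1-R_y)\ & (1-R_x)R_y\\
\text{input arm} & R_xR_y & R_x(1-R_y)
\end{array}\label{table}
\end{equation}
\emph{If $\cos\theta=\ell/(\ell+1)$ with $\ell=1,2,\dots$, then $R_x=0$ for all $K$, and only the two outputs are populated.}

The case of the other input follows by the symmetry $Y\to-Y$. To prove the result, we build the scattering state from two one-dimensional ones. Let
\begin{align}
D_x&=\partial_x^2+g_x\sech^2x, & g_x&=(k^2-1)/4,\nonumber\\
D_y&=\partial_y^2+g_y\sech^2y, & g_y&=-g_x/k^2,
\end{align}
and let $\tau=\cosh2x+\cosh2y=2\cosh u_+\cosh u_-$. The first line of (\ref{V}) is $-2\nabla^2\ln\tau$, and $(1+k)\nabla^2=\partial_x^2+k\partial_y^2$. Hence $(1+k)\tau^2(E-H)(\Phi/\tau)=\mathcal L\Phi$ for any function $\Phi$, where
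\begin{equation}
\mathcal L=\tau\,[D_x+kD_y+(1+k)E]-4W_x-4kW_y.\label{L}
\end{equation}
Here $W_x=\sinh 2x\,\partial_x-\cosh2x$, and $W_y$ is defined likewise.

Set $a=K\sqrt k$ and $b=K/\sqrt k$, so that $a=kb$ and $a^2+kb^2=(1+k)K^2$. Take any solutions of $D_xF=-a^2F$ and $D_yG=-b^2G$, and form
\begin{align}
F_\pm&=F'\cosh x\pm iaF\sinh x,\nonumber\\
G_\pm&=G'\cosh y\pm ibG\sinh y.
\end{align}
The equation for $F$ gives
\[
F_\pm'=(1\pm ia)(F'\sinh x\pm iaF\cosh x)-g_xF\sech x .
\]
Differentiating this relation, or multiplying it by $\sinh 2x$, we obtain respectively
\begin{align}
D_xF_\pm={}&(1\pm ia)^2F_\pm,\label{id1}\\
W_xF_\pm={}&\pm iaF_\pm\cosh2x-(1\pm ia)F_\mp\nonumber\\
&-\rho\,(F_+-F_-),\label{id2}
\end{align}
with $\rho=g_x/(ia)$. In the same way $D_yG_\pm=(1\pm ib)^2G_\pm$. Since $kg_y/(ib)=-\rho$, we also have
\begin{align}
kW_yG_\pm={}&\pm iaG_\pm\cosh2y-(k\pm ia)G_\mp\nonumber\\
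&+\rho\,(G_+-G_-).\label{id3}
\end{align}
On $F_\pm G_\pm$, the square bracket in (\ref{L}) acts as the number $\pm4ia$. It cancels the terms in $\cosh2x$ and $\cosh2y$ that come from (\ref{id2}) and (\ref{id3}). There remains
\begin{align*}
\tfrac14\mathcal L(F_+G_+)&=(1+ia-\rho)F_-G_++(k+ia+\rho)F_+G_-,\\
\tfrac14\mathcal L(F_-G_-)&=(k-ia-\rho)F_-G_++(1-ia+\rho)F_+G_-.
\end{align*}
Let $\ell=(k-1)/2$, not necessarily an integer, and $\mu=\ell+1$. Then $g_x=\ell\mu$, and the coefficients factorize:
\begin{align}
\mathcal L(F_\pm G_\pm)=\frac{4(\mu\pm ia)}{ia}\big[&(ia-\ell)F_-G_+\nonumber\\
&+(ia+\ell)F_+G_-\big].
\end{align}
The bracket is the same for both signs. Therefore
\begin{equation}
\psi_K=\frac{e^{-2i\varphi}F_+G_+-F_-G_-}{ab\,\tau},\qquad
e^{-2i\varphi}=\frac{\mu-ia}{\mu+ia},\label{psi}
\end{equation}
solves $H\psi_K=E\psi_K$ exactly.

We now take for $F$ the scattering state incident from $x<0$, with reflection and transmission amplitudes $r_x$ and $t_x$. Up to $O(e^{-2|x|})$ in the function and its derivative, $F=F_{\rm in}+F_{\rm out}$. For $x<0$, $F_{\rm in}=e^{-ia|x|}$ and $F_{\rm out}=r_xe^{ia|x|}$. For $x>0$, $F_{\rm in}=0$ and $F_{\rm out}=t_xe^{ia|x|}$. The functions $F_\pm$ separate these two parts:
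\begin{align*}
F_+&=ia\sgn(x)\,e^{|x|}F_{\rm out}+O(e^{-|x|}),\\
F_-&=-ia\sgn(x)\,e^{|x|}F_{\rm in}+O(e^{-|x|}).
\end{align*}
With the same choice for $G$ we find, uniformly in the plane,
\begin{align}
\psi_K={}&\sgn(xy)\,\frac{F_{\rm in}G_{\rm in}-e^{-2i\varphi}F_{\rm out}G_{\rm out}}{\cosh(|x|-|y|)}\nonumber\\
&+O(e^{-|x|-|y|}).\label{asym}
\end{align}
In each quadrant, $|x|-|y|=\pm u$ and $a|x|+b|y|=K|s|$, where $u$ and $s$ refer to the arm of that quadrant. Equation (\ref{asym}) thus contains one incoming guided wave, in the input of $L_+$, and four outgoing guided waves, with amplitudes of modulus $|t_xt_y|$, $|t_xr_y|$, $|r_xt_y|$ and $|r_xr_y|$. The remainder decays exponentially in all directions. No atom is radiated into the plane or captured by the trench, even when the energy allows it.

For the operator $\partial^2+g\sech^2$ at wave number $q$, one has $|r/t|^2=\cos^2(\frac\pi2\sqrt{1+4g})/\sinh^2\pi q$ \cite{LaL}. This gives $|r_x|^2=R_x$ and $|r_y|^2=R_y$, hence (\ref{table}). Finally, $\cos\theta=(k-1)/(k+1)=\ell/(\ell+1)$, and $\cos(\pi k/2)$ vanishes when $\ell$ is an integer. This completes the proof.

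The potential (\ref{V}) is a real form of the deformed Calogero-Moser operator of type $BC(1,1)$, which is known to be quantum integrable \cite{CFV98,CEO03,SeV04}. Eigenfunctions for integer couplings are given in \cite{MRV24}. We arrived at (\ref{V}) through the imaginary shift $x\to x+i\pi/2$, a device that goes back to \cite{Cal75}, and by choosing the couplings that remove all poles from the real plane.

At the angles with integer $\ell$, the deflection probability $R_y$ falls monotonically from 1 to 0 as $K$ grows. The junction thus passes through analogues of the switch, splitting and weak defect regimes of \cite{GCR12}, but it stays two-channel and monomode throughout. Any splitting ratio is reached at any velocity by scaling the size and depth of the structure. The splitter is balanced at
\begin{equation}
K_{1/2}=\frac{\sqrt k}{\pi}\,\mathrm{arsinh}\Big(\cos\frac{\pi}{2k}\Big).
\end{equation}
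The ridge is symmetric, so unitarity makes $r_y/t_y$ purely imaginary. The two outputs are therefore in quadrature at every velocity.

For $\ell=2$ ($\theta=48.2^\circ$), the trench has half the depth of the guides, the ridge height is one tenth of that depth, and $K_{1/2}=0.602$. With a width of $0.5\ \mu$m, this means a depth of 277 nK and a velocity of 10.9 mm\,s$^{-1}$ for $^7$Li, or 22 nK and 0.88 mm\,s$^{-1}$ for $^{87}$Rb. At the angle $\theta=45^\circ$ of \cite{GCR12}, $k=3+2\sqrt2$ and $K_{1/2}=0.658$. Equation (\ref{Rx}) then gives $R_x=1.7\times10^{-4}$, so $99.98\,\%$ of the atoms reach the outputs, all in the transverse ground state.

These properties extend to wave packets and are stable against imperfections. Consider the normalized packet $\Psi(t)=\int f(K)\psi_Ke^{-iEt}dK$, where $f$ is smooth with compact support in $K>0$. By the Riemann-Lebesgue lemma and dominated convergence, the contribution of the remainder in (\ref{asym}) tends to zero in norm as $t\to\pm\infty$. The other terms are free one-dimensional packets in the arms. The final populations are thus the averages of (\ref{table}) over the velocity distribution. For integer $\ell$, the efficiency is $100\,\%$ however broad this distribution is.

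Next, add a bounded real error $\delta V$ to the potential. The functions $F,F',G,G'$ are bounded, and their $n$th derivatives in $K$ are $O((1+|\mathbf r|)^n)$. Also $e^{|x|+|y|}/\tau\le\sech(|x|-|y|)$. Two integrations by parts in $K$ then give
\[
|\Psi|\le \frac{C_f\,h(\mathbf r)}{1+t^2},\qquad h=(1+|\mathbf r|)^2\sech(|x|-|y|),
\]
where $C_f$ depends only on $f$ and $\theta$. Suppose that $h\,\delta V$ is square integrable, and let $\tilde\Psi$ be the perturbed solution with the same incoming packet. Duhamel's formula yields, at all times,
\begin{equation}
\|\tilde\Psi-\Psi\|\le\int\|\delta V\,\Psi(t)\|\,dt\le\pi C_f\|h\,\delta V\|.
\end{equation}
For integer $\ell$, the probability of ending anywhere but in the two output modes is at most the square of this bound. It is of second order in the error. In particular, the ridge and the trench need not be infinite. Their product with $\sech(|x|-|y|)$ is $O(e^{-|x|-|y|})$, so cutting them off causes a loss that is exponentially small in the length kept.

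We now turn to a second scheme, which treats multimode guides and needs neither ridge nor trench. We use the guide profiles of Kay and Moses \cite{KaM56}. Given distinct $\kappa_1,\dots,\kappa_N>0$ and constants $c_j>0$, they are
\begin{equation}
U_c(u)=-2\partial_u^2\ln\det\Gamma,\quad
\Gamma_{jl}=c_j\delta_{jl}+\frac{e_je_l}{\kappa_j+\kappa_l},\label{KM}
\end{equation}
with $e_j=e^{\kappa_ju}$. The well $U_c$ decays exponentially and has exactly $N$ bound states. Their energies are $-\kappa_j^2$, and their wave functions are the components of $w=\Gamma^{-1}e$. Integrating $\partial_u\Gamma^{-1}=-ww^T$ shows that $\int w_j^2\,du=1/c_j$. The family includes the bell-shaped wells $-N(N+1)\kappa^2\sech^2\kappa u$, for which $\kappa_j=j\kappa$. Our second result is the following.

\emph{Choose any angle, any energy $E>0$, any numbers $R_j=1-T_j$ in $[0,1)$, and two input guides $U_{c^+}$ and $U_{c^-}$ with the same $\kappa_j$. The potential (\ref{VM}) below is real, smooth and bounded. Up to terms exponentially small in $|\mathbf r|$, it consists of these two inputs and of two outputs of the form (\ref{KM}) with the same $\kappa_j$. At energy $E$, an atom entering in mode $j$ of either guide leaves in mode $j$, through the output of the same guide with probability $T_j$ and through the other output with probability $R_j$.}

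The construction is an iterated Moutard transformation in Pfaffian form \cite{AtN91}, familiar from the solitons of the Novikov-Veselov equation \cite{Oht92,Cha13}. Its constants can make the potential singular. Our task is to choose them so that it is regular and has the stated scattering matrix.

Let $K_j=(E+\kappa_j^2)^{1/2}$. We use $4N$ labels $p=(\sigma,\epsilon,j)$, where $\sigma=\pm$ denotes the guide and $\epsilon=\pm$, and we set
\begin{equation}
\phi_p=e^{\kappa_ju_\sigma+i\epsilon K_js_\sigma},\qquad
z_p=(\kappa_j+\epsilon K_j)e^{i\sigma\alpha}.
\end{equation}
Then $\phi_p=e^{\lambda_pX+\nu_pY}$, with $\lambda_p=i(z_p+E/z_p)/2$ and $\nu_p=(z_p-E/z_p)/2$, and $-\nabla^2\phi_p=E\phi_p$. The $z_p$ are distinct. No two are opposite, because $\mathrm{Re}\,\nu_p>0$ for all $p$. We define
\begin{gather}
\Omega_{pq}=\Omega^0_{pq}+M_{pq}\phi_p\phi_q,\qquad M_{pq}=\frac{z_p-z_q}{z_p+z_q},\nonumber\\
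V=-\nabla^2\ln\det\Omega.\label{VM}
\end{gather}
In blocks labelled by $\epsilon=+,-$, the constant part is $\Omega^0=\left(\begin{smallmatrix}0&C\\-C&0\end{smallmatrix}\right)$. The matrix $C$ is diagonal in $j$, and acts on $\sigma$ as
\begin{equation}
C^{(j)}=2K_j\begin{pmatrix}\gamma_j^+&(R_j\gamma_j^+\gamma_j^-)^{1/2}\\
(R_j\gamma_j^+\gamma_j^-)^{1/2}&\gamma_j^-\end{pmatrix}.
\end{equation}
The numbers $\gamma_j^\pm>0$ will be fixed at the end. Since $R_j<1$, $C$ is positive definite.

We first show that $V$ is regular. Reversing $\epsilon$ conjugates $\phi_p$ and changes $z_p$ into $-E/\bar z_p$. The antisymmetric matrix $\Omega$ therefore has the form $\left(\begin{smallmatrix}Z&P\\-\bar P&-\bar Z\end{smallmatrix}\right)$, with $Z^T=-Z$, and its determinant is real. For labels with $\epsilon=+$, the numbers $\zeta_p=\sqrt E/z_p$ are distinct and lie inside the unit disk, and
\begin{equation}
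P_{pq}=C_{pq}+\phi_p\bar\phi_q\,\frac{1+\zeta_p\bar\zeta_q}{1-\zeta_p\bar\zeta_q}.
\end{equation}
The fraction equals $1+2\sum_{n\ge1}(\zeta_p\bar\zeta_q)^n$. It is the Gram matrix of linearly independent sequences, so it is positive definite. Hence $P\ge\eta\diag(1+|\phi_p|^2)$ for some constant $\eta>0$. With $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the Hermitian part of $\Omega J$ is $\diag(P,\bar P)$. It follows that $\Omega$ is invertible everywhere. More precisely, the matrix $\Lambda=\diag\max(1,|\phi_p|)$ commutes with $J$, so
\begin{equation}
\|\Lambda\Omega^{-1}\Lambda\|\le1/\eta.\label{bound}
\end{equation}
The determinant tends to $(\det C)^2$ as $Y\to-\infty$. It is thus positive, and $V$ is real and smooth.

Second, every component of the vector $\psi=\Omega^{-1}\phi$ solves $H\psi_p=E\psi_p$. To see this, denote derivatives by subscripts. The expressions of $\lambda_p$ and $\nu_p$ give
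\[
\Omega_X=i(\phi_Y\phi^T-\phi\phi_Y^T),\quad
\Omega_Y=i(\phi\phi_X^T-\phi_X\phi^T),
\]
so that $\nabla^2\Omega=2i(\phi_Y\phi_X^T-\phi_X\phi_Y^T)$ and
\begin{equation}
\nabla\ln\det\Omega=2i\,(-\phi_Y^T\psi,\ \phi_X^T\psi).\label{grad}
\end{equation}
Thus $V=2i(\phi_Y^T\psi_X-\phi_X^T\psi_Y)$. Antisymmetry implies $\phi^T\psi=0$. Using the derivatives of this identity, we find $(\nabla^2\Omega)\psi+2\nabla\Omega\cdot\nabla\psi=-V\phi$. Applying $\nabla^2$ to $\phi=\Omega\psi$ now gives $-E\phi=\Omega\nabla^2\psi-V\phi$, which is the Schr\"odinger equation multiplied by $\Omega$.

Third, we solve the system $\Omega\psi=\phi$ when only one guide is present, with $C=\diag(2K_jc_j)$. For labels $(\epsilon,j)$ and $(\epsilon',l)$ of the same guide, $M_{pq}=(\epsilon K_j-\epsilon'K_l)/(\kappa_j+\kappa_l)$. The substitution
\begin{equation}
\psi_{\epsilon,j}=-\frac{\epsilon}{2K_j}\,e^{-i\epsilon K_js}\,w_j(u)\label{single}
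\end{equation}
reduces the system to $\Gamma w=e$. In the frame of the guide, (\ref{grad}) becomes $(0,2e^Tw)=(0,2\partial_u\ln\det\Gamma)$. The potential is therefore $U_c$. The component $\epsilon=-$ is mode $j$ moving toward increasing $s$, and it carries the flux $1/(2K_jc_j)$.

Fourth, we reduce the full system to this one in each quadrant. In a quadrant that contains an arm of $L_\sigma$, one has $|u_{-\sigma}|=|X|\sin\alpha+|Y|\cos\alpha$. The functions $\phi_q$ of the other guide are exponentially small in $|\mathbf r|$ if $Y<0$, and exponentially large if $Y>0$. The entries of $\Lambda^{-1}\Omega\Lambda^{-1}$ are polynomials in the bounded variables $1/\Lambda_p$ and $\phi_p/\Lambda_p$. The quantities $\psi$, $\nabla\psi$ and $V$ are polynomials in these variables and in the entries of $\Lambda\Omega^{-1}\Lambda$. By (\ref{bound}), they are bounded Lipschitz functions of these variables. We may thus set $\phi_q=0$ for $Y<0$, and $1/\Lambda_q=0$ for $Y>0$, with an error exponentially small in $|\mathbf r|$, uniformly in the quadrant.

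For $Y<0$, the rows of the other guide then give
\begin{equation}
\psi_{-\sigma,\epsilon,j}=-\big(R_j\gamma_j^{\sigma}/\gamma_j^{-\sigma}\big)^{1/2}\,\psi_{\sigma,\epsilon,j}.\label{lower}
\end{equation}
The remaining rows form the one-guide system with $c_j=T_j\gamma_j^\sigma$.

For $Y>0$, the components $\psi_q$ of the other guide vanish, while the products $\phi_q\psi_q$ stay finite. The corresponding rows read $\sum_pM_{qp}\phi_p\psi_p=1$, where $p$ runs over all labels. We eliminate these products with Schur's identity \cite{Sch11}, which states that $\mathrm{Pf}\,M=\prod_{p<q}M_{pq}$ for any even number of labels. An entry of the reduced matrix is the ratio of the Pfaffians with and without its two labels. It therefore equals $B(z_p)M_{pp'}B(z_{p'})$, where
\begin{equation}
B(z)=\prod_{q\in L_{-\sigma}}\frac{z-z_q}{z+z_q}.
\end{equation}
The column of ones on the right-hand side corresponds to $z_{p'}=0$. As $B(0)=1$, it becomes $B(z_p)$. We obtain the one-guide system with constants $\gamma_j^\sigma$ and with $\phi_p$ replaced by $B(z_p)\phi_p$. The number $B(z_p)$ is finite and nonzero, and is conjugated when $\epsilon$ or $\sigma$ is reversed. Call its modulus $\beta_j$. Then $B(z_p)\psi_p$ is given by (\ref{single}) with $c_j=\gamma_j^\sigma/\beta_j^2$.

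In both cases, $\det\Omega$ is the one-guide determinant multiplied by a constant or by the exponential of a linear function. That factor does not contribute to $V$, so the potential in the quadrant is the corresponding $U_c$.

We can now read off the scattering. The component $\psi_{+,-,j}$ vanishes in the input of $L_-$. In the three other arms it is a pure mode $j$ moving toward increasing $s$. In units of $1/(2K_j\gamma_j^+)$, its flux is $1/T_j$ in the input of $L_+$ and 1 in the output of $L_+$. By (\ref{lower}), it is $R_j/T_j$ in the output of $L_-$. This is a scattering state with probabilities $T_j$ and $R_j$.

Likewise, the combination
\[
\psi_{-,-,j}+(R_j\gamma_j^+/\gamma_j^-)^{1/2}\psi_{+,-,j}
\]
vanishes in the input of $L_+$. In units of $1/(2K_j\gamma_j^-)$, its flux is 1 in the input of $L_-$, $T_j$ in the output of $L_-$ and $R_j$ in the output of $L_+$. The choices $\gamma_j^+=c_j^+/T_j$ and $\gamma_j^-=\beta_j^2c_j^-$ give the prescribed inputs. This completes the proof.

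A long pulse follows these stationary states. Let $\psi$ be one of them. Let $s(\mathbf r)$ be a smooth function with bounded first and second derivatives that equals $s_\sigma$ in a cone around each arm of $L_\sigma$, far from the origin. For a smooth envelope $f$ of compact support, consider $e^{-iEt}f[(s-2K_jt)/d]\,\psi$. Applying $i\partial_t-H$ leaves, up to a phase,
\[
\frac{f'}{d}\big(2\nabla s\cdot\nabla\psi+\psi\nabla^2s-2iK_j\psi\big)+\frac{f''}{d^2}|\nabla s|^2\psi .
\]
The expression in parentheses decays exponentially, so this residual has norm $O(1/d)$. The crossing lasts a time $O(d)$, and the pulse has a norm of order $\sqrt d$. By Duhamel's formula, the fraction of atoms outside the two intended output modes after the crossing is $O(1/d)$.

The mechanism is easiest to see for $N=1$, $\kappa_1=1$ and $\gamma^+=\gamma^-$. Expanding the $4\times4$ Pfaffian and shifting the origin of $Y$ gives $V=-2\nabla^2\ln\tau_1$, with
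\[
\tau_1=\cosh2x+A\Big[\sqrt T\cosh2y+\frac{\sqrt R}{b}\cos(2by+\delta)\Big].
\]
Here $A^2=(1+a^2)/(k^2+a^2)$ and $\delta$ is a constant. The cosine is a Bragg grating of period $\pi/(K\sin\alpha)$, confined to the crossing. The junction is thus a relative of the Bragg splitter of \cite{GMB17} and a nonparaxial counterpart of the soliton junctions \cite{AkA93,MiA96,SuA03}.

As an example, take $^{87}$Rb with the angle ($45^\circ$), transverse frequency (300 Hz) and velocity (13 mm\,s$^{-1}$) of \cite{GCR12}. A bell-shaped guide with $N=100$ modes then has a depth of $0.72\ \mu$K, below the kinetic energy of $0.88\ \mu$K. The condition $E>0$ holds, and the choice $R_j=1/2$ divides each of the 100 modes equally at that total energy.

The results have limits. Both schemes neglect interactions, and both need shaped potentials \cite{RyB15} rather than plain Gaussian beams, with submicron features in the examples above. The first scheme has a single in-plane mode, and its splitting ratio depends on velocity. The second is exact at one total energy, and its outputs have the spectrum of the inputs but in general not their shape. Multimode guides deeper than the kinetic energy, such as the $10\ \mu$K guides of \cite{GCR12}, are not covered.

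In conclusion, a large-angle crossing of two guides can split a matter wave into exactly two channels, with no loss and no transverse excitation. This holds at all velocities for monomode guides, and for all modes at a chosen energy for multimode guides. Each junction has two inputs and two outputs, so the same element can both open and close a guided Mach-Zehnder interferometer.

\end{document}
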